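\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1]{\paragraph{Proof of #1.}}{\hfill$\square$\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{u}}
\newcommand{\tp}[1]{\langle #1\rangle}
\newcommand{\Sum}{\mathit{sum}}
\newcommand{\Min}{\mathit{min}}
\newcommand{\Max}{\mathit{max}}
\newcommand{\Avg}{\mathit{avg}}
\newcommand{\val}{\mathit{val}}
\newcommand{\HTC}{\ensuremath{\mathit{HT}_{\!C}}}

\title{The Complexity of Recursive Aggregates\\ over Founded Integers in Hybrid ASP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A founded integer variable takes the least value that a program can justify.
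This is what recursion through numeric aggregates calls for, and one would like to implement it by translation to existing hybrid solvers.
We determine for which of the standard aggregates this is possible.
For ground normal programs, stable model existence is NP-complete with $\Sum$ alone or with $\Min$ and $\Avg$.
In these cases we give loop formulas and a polynomial translation into linear constraints.
The problem is $\Sigma^p_2$-complete when $\Sum$ is combined with one of the other two aggregates, and NEXP-complete with all three.
In fact, positive recursion through the three aggregates expresses every universal Presburger formula in polynomial size.
Disjunction and non-monotone aggregates can therefore be compiled away, whereas removing founded variables has an unconditionally exponential cost.
We also derive that limit Datalog with linear terms and unrestricted negation captures NEXP.
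\end{abstract}

\section{Introduction}

Hybrid Answer Set Programming (ASP) allows a program to speak about integers without grounding their domains.
New language constructs are commonly implemented by translating them to constraint ASP (CASP) or to Satisfiability modulo Theories (SMT).
Cabalar et al.\ (2020) follow this plan for aggregates over constraint variables, within the logic of Here-and-There with constraints (\HTC; Cabalar et al.\ 2016).
For their generalization of Ferraris' semantics, they obtain a translation of stratified aggregates.
For recursive ones, they propose to develop unfounded sets and loop formulas for constraint variables.

Recursion through numbers also raises the question of which \emph{values} are justified.
Consider a variation on their tax example.
Each region $r$ receives a capped grant that lifts its revenue to the national mean:
\begin{equation}\label{eq:tax}
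\begin{aligned}
\mathit{total}(r) &\geq \Sum\tp{\mathit{tax}(r),\ \mathit{grant}(r)}\\
\mathit{mean} &\geq \Avg\tp{\mathit{total}(1),\dots,\mathit{total}(n)}\\
\mathit{grant}(r) &\geq \Min\tp{\mathit{cap}(r),\ \mathit{mean}-\mathit{tax}(r)}
\end{aligned}
\end{equation}
Take two regions with taxes $0$ and $10$, and caps of $100$.
The intended grants are $10$ and $0$.
Grants of $50$ and $40$ also satisfy every line with equality, but they merely support each other.
\HTC\ accepts both, because it does not compare defined values.

The remedy is to let a variable take its least justified value.
This idea underlies monotonic aggregation in databases (Ross and Sagiv 1997), limit Datalog (Kaminski et al.\ 2017) and bound founded ASP (Aziz, Chu and Stuckey 2013).
Its logical form is the bound-founded logic of Here-and-There (Cabalar et al.\ 2019), whose recent many-sorted version contains \HTC\ (Cabalar et al.\ 2026).
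To our knowledge, neither the complexity of this logic over the integers nor its translatability has been determined.

In this paper, we settle both.
In propositional ASP, monotone aggregates do not raise the complexity of normal programs (Ferraris 2011), so one might expect rules like~\eqref{eq:tax} to be harmless.
The actual picture for \emph{ground normal} programs is as follows, where $\Max$ may be added everywhere.
\begin{center}
\begin{tabular}{lll}
aggregates & stable model existence & polynomial translation to SMT\\\hline
$\Min,\Avg$ (or fewer) & NP-complete & yes\\
$\Sum$ & NP-complete & yes\\
$\Sum,\Min$ & $\Sigma^p_2$-complete & no, unless NP${}={}$coNP\\
$\Sum,\Avg$ & $\Sigma^p_2$-complete & no, unless NP${}={}$coNP\\
$\Sum,\Min,\Avg$ & NEXP-complete & no
\end{tabular}
\end{center}
Here SMT means quantifier-free linear integer arithmetic.
The first two rows rest on unfounded sets and loop formulas for founded variables.
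The last row comes from our main result: a single least fixpoint of rules like~\eqref{eq:tax} can evaluate a block of universal quantifiers over unbounded integers.
As a consequence, these simple rules are as expressive as the whole logic, and exponentially more succinct than \HTC.

\section{Here-and-There with Founded Variables}

We combine the finite integer terms of Cabalar et al.\ (2020) with the ordering of valuations of Cabalar et al.\ (2026).
Fix a finite set $X$ of variables and a subset $F\subseteq X$ of \emph{founded} ones.
A \emph{valuation} maps $X$ to $\Z\cup\{\un\}$, where $\un$ means undefined.
We write $h\sqsubseteq t$ if every $x\in X$ satisfies one of the following:
$h(x)=\un$; $h(x)=t(x)$; or $x\in F$ and $h(x)<t(x)$ are integers.
An \emph{interpretation} is a pair $\tp{h,t}$ with $h\sqsubseteq t$.

\emph{Terms} are given by
\[
s ::= d \mid x \mid d\cdot s \mid \mathit{op}\tp{s_1,\dots,s_n} \mid (s|s'{:}\,\varphi)
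\]
where $d\in\Z$, $x\in X$, $n\geq1$, $\mathit{op}\in\{\Sum,\Min,\Max,\Avg\}$, and $\varphi$ is a formula.
Each conditional term $(s|s'{:}\,\varphi)$ is marked $\mathit{vc}$ or $\mathit{df}$.
An \emph{atom} is a comparison $s\prec s'$ with ${\prec}\in\{<,\leq,=,\neq,\geq,>\}$.
\emph{Formulas} are built from atoms and $\bot$ by $\wedge,\vee,\to$, and $\neg\varphi$ abbreviates $\varphi\to\bot$.
A \emph{theory} is a finite set of formulas.
Integers are written in binary.

The aggregate $\Avg$ returns the mean rounded up.
Thus $x\geq\Avg\tp{s_1,\dots,s_n}$ is just the linear constraint $nx\geq s_1+\dots+s_n$.

\begin{definition}
At an interpretation $\tp{h,t}$, a variable $x$ has value $h(x)$.
Products and aggregates have their usual value, or $\un$ if some argument has value $\un$.
The term $(s|s'{:}\,\varphi)$ has the value of $s$ if $\tp{h,t}\models\varphi$.
Otherwise it has the value of $s'$, except that its value is $\un$ if it is marked $\mathit{vc}$ and $\tp{t,t}\models\varphi$.
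Satisfaction treats $\bot,\wedge,\vee$ as usual, and
\begin{enumerate}
\item $\tp{h,t}\models s\prec s'$ if, both at $\tp{h,t}$ and at $\tp{t,t}$, the two terms have integer values related by $\prec$;
\item $\tp{h,t}\models\varphi\to\psi$ if $\tp{w,t}\models\varphi$ implies $\tp{w,t}\models\psi$ for both $w\in\{h,t\}$.
\end{enumerate}
A valuation $t$ is a \emph{stable model} of $\Gamma$ if $\tp{t,t}\models\Gamma$ and there is no $h\sqsubseteq t$ with $h\neq t$ and $\tp{h,t}\models\Gamma$.
\end{definition}

For $F=\emptyset$ we are back in \HTC.
Theories without founded variables thus cover CASP programs with linear constraints (Cabalar et al.\ 2016).
They also cover SMT: add to a formula the facts $x=x$ for all of its variables.

\section{Logic programs}

In programs, all variables range over $\N$.
Those outside $F$ are called \emph{parameters}; they behave like the integer variables of CASP.
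A \emph{parameter term} $e$ is an affine expression in the parameters with integer coefficients.
An \emph{argument} has the form $e$ or $y+e$, with $y\in F$.

\begin{definition}[Normal program]
A \emph{rule} has the form
\[
x\geq \mathit{op}\tp{s_1,\dots,s_n}\ \leftarrow\ s'_1\geq0\wedge\dots\wedge s'_m\geq 0
\]
where $x\in F$, $m\geq0$, and all $s_i,s'_j$ are arguments.
For $n=1$ we write the head as $x\geq s_1$ and regard it as aggregate-free.
An \emph{integrity constraint} is a formula $\bot\leftarrow\varphi$, where $\varphi$ is a Boolean combination of linear inequalities.
A \emph{normal program} consists of finitely many rules and integrity constraints, together with the facts $x\geq0$ for all $x\in X$.
\end{definition}

For instance, \eqref{eq:tax} yields a normal program whose parameters are the taxes and caps.
A propositional atom $a$ can be written $a\geq1$.
To negate it by default, take a parameter $\hat a$, add $\bot\leftarrow \hat a\neq a$, and use $-\hat a\geq0$ in rule bodies.

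Given values $p$ for the parameters, a \emph{solution} of a set of rules is a vector $v\in\N^F$ that satisfies them classically.

\begin{observation}\label{obs:least}
Solutions are closed under pointwise minimum, so there is a least one if there is any.
A valuation $(p,v)$ over $\N$ is a stable model of a normal program iff $v$ is the least solution of its rules for $p$ and $(p,v)$ satisfies its integrity constraints.
\end{observation}

Our results on normal programs therefore do not depend on the choice between $\mathit{vc}$ and $\mathit{df}$.
They hold under every semantics that reads positive monotone recursion as a least fixpoint.

\section{Universal quantifiers as recursive aggregates}

A \emph{universal Presburger formula} has the form $\forall y\,\psi(p,y)$, where $p=(p_1,\dots,p_k)$ and $y=(y_1,\dots,y_n)$ range over $\N$, and $\psi$ is a Boolean combination of linear inequalities.
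We may assume $n\geq1$.

\begin{theorem}\label{thm:forall}
Given a universal Presburger formula $\forall y\,\psi(p,y)$, one can compute in polynomial time a set of rules with empty bodies and parameters $p$, a founded variable $z_1$, and a parameter term $T$, such that for every $p\in\N^k$:
\begin{enumerate}
\item the rules have a least solution, and
\item this solution satisfies $z_1\geq T$ iff $\forall y\,\psi(p,y)$ holds.
\end{enumerate}
The rules use only binary $\Sum$, $\Min$ and $\Max$, and halving in the form $x\geq\Avg\tp{w,0}$.
\end{theorem}

The difficulty is that solutions are closed under minimum, while counterexamples to $\psi$ are not.
Our starting point is that closure under minimum is no restriction in dimension one.

Say that a set of rules \emph{expresses} a condition on the parameters and some founded variables if exactly the values in $\N$ that satisfy the condition extend to a solution.
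A \emph{circuit} has variables and the constant $1$ as inputs, and binary gates $+,-,\min,\max$.
It need not be monotone.

\begin{lemma}\label{lem:unary}
Given a circuit $g(z,p)$, where $z$ is a single founded variable, one can compute in polynomial time rules of the kind in Theorem~\ref{thm:forall} that express $g(z,p)\leq0$.
\end{lemma}

The rules compute $Kz+g$ monotonically for a large constant $K$, up to a parameter term, and then demand $Kz\geq Kz+g$.
This is reminiscent of the removal of negation from circuits for slice functions (Berkowitz 1982).

Next we put the relevant counterexamples into one list.
Write $\neg\psi$ as a combination $\chi$, by $\wedge$ and $\vee$, of inequalities $\lambda(p,y)\leq0$ with $\lambda$ affine and integral.
Let $\hat p=(1,p_1,\dots,p_k)$.
The following lemma is a variant of Proposition~4.1 of Haase et al.\ (2024).

\begin{lemma}\label{lem:cand}
From $\chi$ one can compute in polynomial time a number $L$, in unary, with this property.
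For each $p\in\N^k$, if $\chi(p,y)$ holds for some $y\in\N^n$, then it holds for some $y\in\N^n$ of the form $C\hat p/m$.
Here $m$ is an integer with $1\leq m\leq 2^L$, and $C$ is an integer matrix with entries of absolute value below $2^L$.
\end{lemma}

Let $\ell=L(1+2n(k+1))$.
We read the bits of a natural number $\sigma<2^\ell$ as a list of $L$-bit numbers: first $m-1$, and then the entries of two $n\times(k+1)$ matrices whose difference is $C$.
Put
\[
y(\sigma)=C\hat p/m\in\mathbb{Q}^n,\qquad B=2^L(1+p_1+\dots+p_k),\qquad T=3B\cdot2^\ell .
\]
Note that $|y_j(\sigma)|\leq B$.
We reserve the interval $[3B\sigma,\,3B\sigma+B]$ for the candidate $y(\sigma)$.
Let $Q_j(z)$ be the following condition on $z\in\N$, in which $\chi$ is evaluated over $\mathbb{Q}$:
\begin{quote}
$z\geq T$, or $z=3B\sigma+y_j(\sigma)$ for some $\sigma<2^\ell$ with $y_j(\sigma)\geq0$ and $\chi(p,y(\sigma))$.
\end{quote}

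\begin{lemma}\label{lem:decode}
For each $j$, one can compute in polynomial time a circuit $g_j$ such that, for all natural $z$ and $p$, we have $g_j(z,p)\leq0$ iff $Q_j(z)$.
\end{lemma}

The rules of Theorem~\ref{thm:forall} express $Q_1(z_1),\dots,Q_n(z_n)$ and add
\begin{equation}\label{eq:couple}
z_i\geq z_j-B\qquad(1\leq i,j\leq n).
\end{equation}
During fixpoint iteration, the variables $z_j$ move upwards through the intervals.
Variable $z_j$ can rest in the interval of $\sigma$ only if $y_j(\sigma)$ is a natural number and $y(\sigma)$ satisfies $\chi$.
If one of them cannot rest there, \eqref{eq:couple} makes it pull the others along.
So they stop before $T$ exactly when there is a counterexample.

Theorem~\ref{thm:forall} applies to the definition of stability itself.

\begin{proposition}\label{prop:universal}
Given a theory, one can compute in polynomial time a universal Presburger formula that defines its stable models.
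Here $\un$ is coded by $(0,0,0)$ and $d\in\Z$ by $(1,\max(d,0),\max(-d,0))$.
\end{proposition}

\begin{theorem}\label{thm:normal}
Every theory can be translated in polynomial time into a normal program with empty rule bodies and a single integrity constraint.
Decoding the parameters is a bijection from the stable models of the program to those of the theory.
\end{theorem}

This removes disjunction, nested implication and non-monotone aggregates under both $\mathit{vc}$ and $\mathit{df}$.
In propositional ASP, such a translation would imply NP${}={}$coNP (Eiter and Gottlob 1995).

Truth of $\exists^*\forall^*$ sentences of Presburger arithmetic is NEXP-complete (Gr\"adel 1989; Haase 2014).
This gives the next result.

\begin{corollary}\label{cor:nexp}
Stable model existence is NEXP-complete, both for arbitrary theories and for normal programs with empty rule bodies.
\end{corollary}

Ground programs with founded integers are thus as hard as function-free \emph{non-ground} normal programs (Dantsin et al.\ 2001).
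With disjunction, the saturation technique of Eiter and Gottlob (1995) can take the place of $\Min$.

\begin{proposition}\label{prop:linear}
Stable model existence is NEXP-complete for theories whose atoms are linear inequalities without conditional terms.
\end{proposition}

Since NP${}\neq{}$NEXP, no polynomial-time translation of normal programs into SMT preserves consistency.
The obstacle remains if the translation has unlimited time and may use all of \HTC, with any auxiliary variables.

\begin{theorem}\label{thm:lower}
There are normal programs $\Pi_n$, of size polynomial in $n$ and with one parameter $p$, such that the following holds.
Every theory without founded variables whose stable models give $p$ the same set of values as those of $\Pi_n$ has size $2^{\Omega(n)}$.
\end{theorem}

\section{Unfounded sets and loop formulas}

We now turn to the programs that do have a polynomial translation.
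Call a set of rules, or a normal program, \emph{tame} if its aggregates all belong to $\{\Min,\Max,\Avg\}$ or all belong to $\{\Sum,\Max\}$.

Consider first a set $R$ of rules with empty bodies, and fix the parameters.
For $U\subseteq F$, let $1_U$ be its characteristic vector, and let $s[U]$ result from $s$ by replacing each $y\in U$ with $y-1$.
The dependency graph of $R$ has an edge from $x$ to $y$ if $y$ occurs in $s$ for some rule $x\geq s$.
A \emph{loop} is a non-empty set of founded variables that induces a strongly connected subgraph; singletons count as loops.

\begin{definition}[Unfounded set, loop formula]
A non-empty set $U\subseteq F$ is \emph{unfounded} for a solution $v$ of $R$ if $v-1_U$ is also a solution.
The \emph{loop formula} of $U$ is
\[
\mathit{LF}(U)\ =\ \bigvee_{x\in U}\Big(x=0\ \vee\bigvee_{(x\geq s)\in R}s[U]\geq x\Big).
\]
\end{definition}

These are numeric counterparts of the notions of Van Gelder, Ross and Schlipf (1991) and of Lin and Zhao (2004).
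The formula says that some value in $U$ is still forced after all of $U$ has been lowered by one.

\begin{theorem}\label{thm:loop}
For a solution $v$ of a tame set $R$ of rules with empty bodies, the following are equivalent:
\begin{enumerate}
\item $v$ is the least solution;
\item no set is unfounded for $v$;
\item $v$ satisfies $\mathit{LF}(U)$ for every loop $U$.
\end{enumerate}
\end{theorem}

For $\Min$, $\Max$ and $\Avg$, the equivalence of the first two items is an integer version of the criterion for non-expansive maps of Baldan et al.\ (2021).
It fails for both non-tame pairs of aggregates.
To see this, combine $y\geq\Sum\tp{x,x}$ with either $x\geq\Min\tp{y,1}$ or $x\geq\Avg\tp{y,0}$.
The solution $(x,y)=(1,2)$ has no unfounded set, although $(0,0)$ is a solution too.

Rule bodies are handled in stages.
Let $R_0=\emptyset$ and $v_0=0$.
Let $R_{i+1}$ be the set of rules whose bodies hold at $v_i$, and let $v_{i+1}$ be the least solution of their heads, if it exists.

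\begin{lemma}\label{lem:stages}
A set of $N$ rules has a solution iff $v_1,\dots,v_N$ all exist.
In that case $v_N$ is its least solution.
\end{lemma}

\begin{theorem}\label{thm:translate}
Every tame normal program can be translated in polynomial time into a quantifier-free formula of linear integer arithmetic whose models correspond one-to-one, by projection, to its stable models.
\end{theorem}

The formula can be given to an SMT solver, or to a CASP solver as integrity constraints.
It needs no bounds on the variables.

\section{A classification of aggregates}

The two remaining pairs of aggregates lie in between.

\begin{theorem}\label{thm:class}
Let $A\subseteq\{\Sum,\Min,\Avg\}$.
Stable model existence for normal programs with aggregates from $A\cup\{\Max\}$ is
\begin{enumerate}
\item NP-complete if $\Sum\notin A$ or $A=\{\Sum\}$;
\item $\Sigma^p_2$-complete if $A=\{\Sum,\Min\}$ or $A=\{\Sum,\Avg\}$;
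\item NEXP-complete if $A=\{\Sum,\Min,\Avg\}$.
\end{enumerate}
\end{theorem}

The upper bounds in the second item rest on the existence of small stable models, which holds for a different reason in each case.
The lower bound for $\Sum$ and $\Avg$ codes truth assignments by residues, in the spirit of Lagarias (1985).
It carries over to $\Sum$ and $\Min$ because $\Min$ and $\Max$ can simulate halving on a bounded range.
The simulation uses repeated folding, an idea familiar from Ben-Tal and Nemirovski (2001).

\section{An application to limit Datalog}

In limit Datalog, predicates have object arguments, and a \emph{limit predicate} has one further numeric argument.
Object variables range over the finitely many objects of the program and the dataset.
Numeric variables range over $\Z$.
Each limit predicate $A$ comes with the rule $A(\bar X,M-1)\leftarrow A(\bar X,M)$; predicates for upper bounds are obtained by changing signs.
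We consider programs whose numeric terms are affine with constant integer coefficients.
Heads are atoms or $\bot$, and bodies contain atoms, negated atoms and comparisons.
Stable models are those of the infinite ground instantiation.

The data complexity of entailment in the limit-linear language is coNP for positive programs and $\Delta^p_2$ for stratified ones (Kaminski et al.\ 2017; 2018).
It is $\Pi^p_2$ with disjunction, provided that negation over numeric predicates stays stratified (Kaminski et al.\ 2020).
That language admits certain products of variables, and the last paper shows that unrestricted negation makes it undecidable.
With constant coefficients we obtain an exact answer.

\begin{theorem}\label{thm:datalog}
For limit Datalog with affine terms and unrestricted negation, stable model existence is decidable, and it is in NEXP for each fixed program.
Conversely, for every isomorphism-closed class of finite relational structures in NEXP, there is a fixed program that has a stable model on exactly the structures in the class.
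\end{theorem}

\section{Discussion}

Whether recursive aggregates over founded integers can be delegated to an existing solver depends on how they are combined.
Each aggregate alone is harmless, and so are $\Min$ and $\Avg$ together.
In these cases, unfounded sets lead to a polynomial translation, as level rankings do for propositional programs (Niemel\"a 2008).
Loop formulas and rankings for fuzzy programs (Janssen et al.\ 2012; Alviano and Pe\~naloza 2015) are the closest numeric precedents we know.
Least solutions of integer equations with sums, minima and maxima have also been studied in program analysis (Gawlitza and Seidl 2007).

With all three aggregates, positive recursion already has the power of the entire logic.
This relies on unbounded integers.
If all variables of a normal program are bounded by constants written in binary, then stable model existence is in $\Sigma^p_2$.
Our $\Sigma^p_2$-hardness proofs use bounded values only.
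Hence such bounds do not restore a polynomial translation to SMT for any non-tame set of aggregates, unless NP${}={}$coNP.

We have not classified arbitrary monotone aggregates definable in Presburger arithmetic, and we have not considered the well-founded semantics.
Both are natural next steps.

\section*{References}
\begin{list}{}{\leftmargin=1em \itemindent=-1em \itemsep=0pt \parsep=0pt}\small
\item Alviano, M.; Pe\~naloza, R. 2015. Fuzzy answer set computation via satisfiability modulo theories. \emph{TPLP} 15.
\item Aziz, R.; Chu, G.; Stuckey, P. 2013. Stable model semantics for founded bounds. \emph{TPLP} 13.
\item Baldan, P.; Eggert, R.; K\"onig, B.; Padoan, T. 2021. Fixpoint theory -- upside down. \emph{FoSSaCS}.
\item Ben-Tal, A.; Nemirovski, A. 2001. On polyhedral approximations of the second-order cone. \emph{Math.\ Oper.\ Res.} 26.
\item Berkowitz, S. 1982. On some relationships between monotone and non-monotone circuit complexity. Technical report, University of Toronto.
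\item Cabalar, P.; Kaminski, R.; Ostrowski, M.; Schaub, T. 2016. An ASP semantics for default reasoning with constraints. \emph{IJCAI}.
\item Cabalar, P.; Fandinno, J.; Schaub, T.; Schellhorn, S. 2019. Lower bound founded logic of here-and-there. \emph{JELIA}.
\item Cabalar, P.; Fandinno, J.; Schaub, T.; Wanko, P. 2020. A uniform treatment of aggregates and constraints in hybrid ASP. arXiv:2003.04176.
\item Cabalar, P.; Fandinno, J.; R\"uhling, N.; Schaub, T.; Schellhorn, S.; Wanko, P. 2026. Bound-founded semantics for answer set programming with difference constraints: Preliminary report. arXiv:2607.21201.
\item Cook, W.; Gerards, A.; Schrijver, A.; Tardos, \'E. 1986. Sensitivity theorems in integer linear programming. \emph{Math.\ Programming} 34.
\item Dantsin, E.; Eiter, T.; Gottlob, G.; Voronkov, A. 2001. Complexity and expressive power of logic programming. \emph{ACM Comput.\ Surv.} 33.
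\item Eiter, T.; Gottlob, G. 1995. On the computational cost of disjunctive logic programming: Propositional case. \emph{Ann.\ Math.\ Artif.\ Intell.} 15.
\item Ferraris, P. 2011. Logic programs with propositional connectives and aggregates. \emph{ACM TOCL} 12.
\item Gawlitza, T.; Seidl, H. 2007. Precise fixpoint computation through strategy iteration. \emph{ESOP}.
\item Gr\"adel, E. 1989. Dominoes and the complexity of subclasses of logical theories. \emph{Ann.\ Pure Appl.\ Logic} 43.
\item Haase, C. 2014. Subclasses of Presburger arithmetic and the weak EXP hierarchy. \emph{CSL-LICS}.
\item Haase, C.; Krishna, S.; Madnani, K.; Mishra, O.; Zetzsche, G. 2024. An efficient quantifier elimination procedure for Presburger arithmetic. \emph{ICALP}. arXiv:2405.01183.
\item Janssen, J.; Schockaert, S.; Vermeir, D.; De Cock, M. 2012. Reducing fuzzy answer set programming to model finding in fuzzy logics. \emph{TPLP} 12.
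\item Kaminski, M.; Cuenca Grau, B.; Kostylev, E.; Motik, B.; Horrocks, I. 2017. Foundations of declarative data analysis using limit Datalog programs. \emph{IJCAI}.
\item Kaminski, M.; Cuenca Grau, B.; Kostylev, E.; Motik, B.; Horrocks, I. 2018. Stratified negation in limit Datalog programs. \emph{IJCAI}.
\item Kaminski, M.; Cuenca Grau, B.; Kostylev, E.; Horrocks, I. 2020. Complexity and expressive power of disjunction and negation in limit Datalog. \emph{AAAI}.
\item Lagarias, J. 1985. The computational complexity of simultaneous Diophantine approximation problems. \emph{SIAM J.\ Comput.} 14.
\item Lifschitz, V.; Turner, H. 1994. Splitting a logic program. \emph{ICLP}.
\item Lin, F.; Zhao, Y. 2004. ASSAT: Computing answer sets of a logic program by SAT solvers. \emph{Artif.\ Intell.} 157.
\item Nair, M. 1982. On Chebyshev-type inequalities for primes. \emph{Amer.\ Math.\ Monthly} 89.
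\item Niemel\"a, I. 2008. Stable models and difference logic. \emph{Ann.\ Math.\ Artif.\ Intell.} 53.
\item Ross, K.; Sagiv, Y. 1997. Monotonic aggregation in deductive databases. \emph{JCSS} 54.
\item Schrijver, A. 1986. \emph{Theory of Linear and Integer Programming}. Wiley.
\item Van Gelder, A.; Ross, K.; Schlipf, J. 1991. The well-founded semantics for general logic programs. \emph{JACM} 38.
\end{list}

\appendix
\section{Proofs of results}

We use three facts from Schrijver (1986, Corollary~17.1b and Theorems~17.2 and~17.3).
The last two are due to Cook et al.\ (1986).
Let $Ay\leq b$ be an integral system in $n$ variables, and let $\Delta$ bound the absolute values of the subdeterminants of $A$.
\begin{enumerate}
\item[(S1)] If the system has an integer solution, it has one whose size is polynomial in $n$ and the largest size of a single inequality. The number of inequalities plays no role.
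\item[(S2)] If it has an integer solution, every real solution is within $\infty$-distance $n\Delta$ of an integer solution.
\item[(S3)] If an integer solution is not optimal, among integer solutions, for a linear objective, then there is a better one within $\infty$-distance $n\Delta$.
\end{enumerate}

We also use the following construction.
A \emph{monotone network} is an acyclic network of aggregates, whose arguments are parameter terms, or input variables or earlier gates plus parameter terms.
Negative gate values are replaced by $0$.
We turn it into rules by introducing, for each gate, a fresh founded variable $x$ and the rule $x\geq\mathit{op}\tp{\dots}$.
For given inputs, the gate values form a solution.
By induction, every solution dominates them.
So, if $o$ is the output gate and $f$ the function computed, adding the rule $z\geq o+e$ expresses $z\geq f+e$.
This holds even if $z$ is an input of the network.

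Sets of rules with disjoint auxiliary variables together express the conjunction of their conditions.
Their least solution restricts to the least tuple that satisfies this conjunction.

\begin{proof}{Observation~\ref{obs:least}}
Bodies and right-hand sides are monotone in the founded variables.
If a body holds at $\min(v,v')$, then it holds at the solutions $v$ and $v'$.
So the right-hand side at $\min(v,v')$ is at most both $v(x)$ and $v'(x)$.
This proves closure.

Let $\tp{t,t}$ satisfy the program and let $h\sqsubseteq t$.
The facts $x\geq0$ hold at $\tp{h,t}$ iff $h$ takes values in $\N$, and then $h$ agrees with $t$ on the parameters.
Integrity constraints hold at $\tp{h,t}$, since every formula true at $\tp{h,t}$ is true at $\tp{t,t}$.
By monotonicity, a body holds at $\tp{h,t}$ iff it holds classically at $h$, and in that case $t$ satisfies the head.
Hence $\tp{h,t}$ satisfies the rules iff $h$ is a solution.
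So $t$ is stable iff it is a minimal solution, that is, the least one.
\end{proof}

\begin{proof}{Lemma~\ref{lem:unary}}
By inserting gates $\max(a,a)$, arrange the circuit in layers $0,\dots,d$.
The inputs form layer $0$, each gate reads from the preceding layer, and the output $g$ is in layer $d$.
Let $e=1+p_1+\dots+p_k$ and $W_i=2^i(z+e)$.
We build a monotone network that computes each $W_i$ by doubling and, for each node $a$ in layer $i$, the two values
\[
a^+=W_i+a\qquad\text{and}\qquad a^-=W_i-a .
\]
In layer $0$, we have $z^+=\Sum\tp{z,z+e}$ and $z^-=e$.
For $a\in\{1,p_1,\dots,p_k\}$, we have $a^\pm=z+(e\pm a)$.
For $a,b$ in layer $i$, we use the identities
\begin{align*}
(a+b)^\pm&=a^\pm+b^\pm, & (a-b)^\pm&=a^\pm+b^\mp,\\
\min(a,b)^+&=W_i+\min(a^+,b^+), & \min(a,b)^-&=W_i+\max(a^-,b^-),\\
\max(a,b)^+&=W_i+\max(a^+,b^+), & \max(a,b)^-&=W_i+\min(a^-,b^-).
\end{align*}
All values are non-negative in layer $0$, and hence in every layer.
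Halving $g^+$ a total of $d$ times gives the output
\[
o=\lceil g^+/2^d\rceil=z+e+\lceil g/2^d\rceil .
\]
The rule $z\geq o-e$ now expresses $\lceil g/2^d\rceil\leq0$, which is equivalent to $g\leq0$.
\end{proof}

\begin{proof}{Lemma~\ref{lem:cand}}
Let $M\geq1$ bound the absolute values of the coefficients and constants of $\chi$.
Put $\Delta=(nM)^n$, and let $L$ be least with $2^L>2n\Delta^2$.

Suppose that $\chi(p,y')$ holds with $y'\in\N^n$.
The inequalities of $\chi$ that are true at $y'$, together with $y\geq0$, form a system $Ay\leq A'\hat p$.
All its solutions satisfy $\chi$, and $\Delta$ bounds the subdeterminants of $A$.
Its polyhedron is non-empty and lies in the non-negative orthant, so it has a vertex $y^*$.

By Cramer's rule, $my^*=C'\hat p$ for an integer $1\leq m\leq\Delta$ and an integer matrix $C'$ with entries bounded by $n\Delta M\leq n\Delta^2$.
By (S2), there is an integer solution $y$ with $\|y-y^*\|_\infty\leq n\Delta$.
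Then $my-C'\hat p$ is an integer vector with entries bounded by $n\Delta^2$.
Adding it to the first column of $C'$ yields $C$.
\end{proof}

\begin{proof}{Lemma~\ref{lem:decode}}
Circuits can multiply by binary constants through repeated doubling.
We first extract the bits of $\sigma$, scaled by $B$.
Put $r_\ell=z$ and, for $i=\ell-1,\dots,0$,
\[
\beta_i=\max\big(0,\ \min(B,\ r_{i+1}-3\cdot2^iB+B)\big),\qquad r_i=r_{i+1}-3\cdot2^i\beta_i .
\]
Let $f_0$ be the maximum of $-r_0$, of $r_0-B$, and of all $\min(\beta_i,B-\beta_i)$.
Then $f_0\leq0$ iff $0\leq r_0\leq B$ and all $\beta_i\in\{0,B\}$.
If so, then $z=3B\sigma+r_0$, where $\sigma$ has the bits $\sigma_i=\beta_i/B$.

Conversely, let $z=3B\sigma+r$ with $\sigma<2^\ell$ and $0\leq r\leq B$.
Assume inductively that $r_{i+1}=3B(\sigma\bmod2^{i+1})+r$.
If $\sigma_i=1$, then $r_{i+1}\geq3\cdot2^iB$, so $\beta_i=B$.
If $\sigma_i=0$, then $r_{i+1}\leq3\cdot2^iB-2B$, so $\beta_i=0$.
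In both cases $r_i=3B(\sigma\bmod 2^i)+r$.
Hence $r_0=r$ and $f_0\leq0$.

Now suppose $f_0\leq0$.
Each $q\in\{1,p_1,\dots,p_k,r_0\}$ lies in $[0,B]$, so
\[
\min(\beta_i,q)=\sigma_i\cdot q .
\]
Therefore a circuit can multiply any such $q$ by any of the numbers coded in $\sigma$.
In particular, it can compute $m$, $mp_1,\dots,mp_k$, $mr_0$ and $C\hat p$.

Let $f_1=|mr_0-(C\hat p)_j|$, where $|a|=\max(a,-a)$.
Then $f_1\leq0$ iff $r_0=y_j(\sigma)$.
For each inequality $\lambda\leq0$ of $\chi$, the number $m\lambda(p,y(\sigma))$ is a fixed integer combination of $m$, the $mp_i$, and the entries of $C\hat p$.
Combine these numbers by $\max$ for $\wedge$ and $\min$ for $\vee$, and call the result $f_2$.
Then $f_2\leq0$ iff $\chi(p,y(\sigma))$.

The circuit $g_j=\min(T-z,\ \max(f_0,f_1,f_2))$ is as required.
\end{proof}

\begin{proof}{Theorem~\ref{thm:forall}}
Apply Lemma~\ref{lem:unary} to each $g_j(z_j,p)$ of Lemma~\ref{lem:decode}, with disjoint auxiliary variables, and add the rules~\eqref{eq:couple}.
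The result expresses that $Q_j(z_j)$ and $|z_i-z_j|\leq B$ hold for all $i,j$.
The tuple $(T,\dots,T)$ satisfies this, so there is a least solution.

Suppose that $\forall y\,\psi(p,y)$ fails.
By Lemma~\ref{lem:cand}, some $\sigma$ has $y(\sigma)\in\N^n$ and $\chi(p,y(\sigma))$.
The numbers $z_j=3B\sigma+y_j(\sigma)$ satisfy the condition and are below $T$.
So $z_1<T$ in the least solution.

Conversely, suppose that $z_1<T$ in the least solution.
By $Q_1(z_1)$, we have $z_1\leq T-2B$, and hence $z_j\leq T-B<T$ for all $j$.
So $z_j=3B\sigma^{(j)}+y_j(\sigma^{(j)})$ for some $\sigma^{(j)}$ with $0\leq y_j(\sigma^{(j)})\leq B$ and $\chi(p,y(\sigma^{(j)}))$.
Intervals of different candidates are at distance at least $2B$.
Thus all $\sigma^{(j)}$ are the same number $\sigma$.
Each $y_j(\sigma)=z_j-3B\sigma$ is then a natural number, so $y(\sigma)$ is a counterexample to $\psi$.
\end{proof}

\begin{proof}{Proposition~\ref{prop:universal}}
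Use triples of variables over $\N$ for the codes of $h(x)$ and $t(x)$.
Let $w$ contain such a triple for each subterm of the theory $\Gamma$, and a $0/1$ variable for each subformula, once for $\tp{h,t}$ and once for $\tp{t,t}$.

Each clause of the semantics determines one of these values from those of the immediate subexpressions, by a quantifier-free linear condition.
For instance, $a$ is the average of integers $a_1,\dots,a_n$ iff $n(a-1)<\sum_i a_i\leq na$.
Let $E(h,t,w)$ be the conjunction of these conditions, of the well-formedness of the codes in $h$ and $w$, and of $h\sqsubseteq t$.
For each interpretation $\tp{h,t}$, exactly one $w$ satisfies $E$.

Let $S(w)$ say that all formulas of $\Gamma$ are true at $\tp{h,t}$.
The stable models are defined by
\[
\forall h,w\ \Big(t\text{ is well formed}\ \wedge\ \big(E(h,t,w)\to(S(w)\leftrightarrow h=t)\big)\Big).
\]
\end{proof}

\begin{proof}{Theorem~\ref{thm:normal} and Corollary~\ref{cor:nexp}}
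Add $\bot\leftarrow z_1<T$ to the rules of Theorem~\ref{thm:forall}.
By Observation~\ref{obs:least}, the resulting program has exactly one stable model for each $p$ with $\forall y\,\psi(p,y)$, and no others.
Applied to the formula of Proposition~\ref{prop:universal}, this proves Theorem~\ref{thm:normal}.

The same construction reduces the truth of $\exists p\,\forall y\,\psi$ to stable model existence, which gives NEXP-hardness.
Proposition~\ref{prop:universal} gives the converse reduction, and hence membership.
\end{proof}

\begin{proof}{Proposition~\ref{prop:linear}}
Only hardness remains.
Given $\exists p\,\forall y\,\psi$, take $\chi$ and $B$ as before.
Let $K$ be the sum of the absolute values of all coefficients and constants in $\chi$.
Let $y_1,\dots,y_n$ and a new variable $w$ be founded.
Obtain $\chi'$ from $\chi$ by replacing each $\lambda\leq0$ with $\lambda\leq Kw$.
The theory consists of $x\geq0$ for all variables, and of
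\[
\chi',\qquad \neg\neg(w\geq1),\qquad w\geq1\to\Big(w\geq B\wedge\bigwedge_j y_j\geq B\Big).
\]

Fix $p$, and let $s$ give the value $B$ to all founded variables.
Every atom of $\chi'$ is true at $s$.
If $\tp{t,t}$ is a model with these parameters, then $s\sqsubseteq t$ and $\tp{s,t}$ is a model.
So only $s$ can be stable.
For $h\neq s$, the pair $\tp{h,s}$ is a model iff $h$ keeps the parameters, $h(w)=0$, and $h(y)\in[0,B]^n$ satisfies $\chi$.
By Lemma~\ref{lem:cand}, such an $h$ exists iff $\forall y\,\psi(p,y)$ fails.
\end{proof}

\begin{proof}{Theorem~\ref{thm:lower}}
Let $\psi_n$ be the conjunction of $p\geq1$ with the negation of
\[
\bigwedge_{i<n}\big((b_i=0\wedge a_i=0)\vee(b_i=1\wedge a_i=q)\big)
\ \wedge\ p=q+\sum_{i<n}2^ia_i+r\ \wedge\ 1\leq r\leq\sum_{i<n}2^ib_i .
\]
With $m=1+\sum_i2^ib_i$, the displayed formula says that $p=mq+r$ and $0<r<m$.
Quantifying all variables except $p$ universally, we obtain that $p$ is a positive multiple of every $m\leq2^n$.
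Let $\Pi_n$ be the program for this formula from the proof of Theorem~\ref{thm:normal}.
It has stable models, and each has $p\geq\mathrm{lcm}(1,\dots,2^n)\geq2^{2^n-1}$ (Nair 1982).

It suffices to show that a consistent theory $\Gamma$ of size $s$ without founded variables has a stable model of size polynomial in $s$.
Let $t$ be a stable model.
Let $N\leq2^s$ be the product of the arities of all occurrences of $\Avg$.
On the defined variables, write $t=t_0+N\xi$ with $0\leq t_0<N$.
We vary the integer vector $\xi$, keeping $t_0$ and the undefined variables fixed.

A valuation $h\sqsubseteq t$ is given by the set of variables that it keeps.
Fix this set.
By induction, each subterm is undefined or equals an integral affine form in $\xi$ with coefficients bounded by $2^{O(s)}$.
Which case and which form apply depends only on the signs of differences of such forms, and so does the truth of each subformula.
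To pass through $\Avg$, include in the induction that the coefficients of $\xi$ are multiples of $N/N'$, where $N'$ is the product of the arities of $\Avg$ within the subterm.
Rounding then affects only the constant term.

Hence stability is preserved whenever $\xi$ keeps the signs of all integral affine forms with coefficients up to a bound $2^{O(s)}$.
These sign conditions form a system of inequalities, each of polynomial size.
By (S1), it has an integer solution of polynomial size.
\end{proof}

\begin{proof}{Theorem~\ref{thm:loop}}
Clearly 1 implies 2.
For the converse, let $v^0\neq v$ be the least solution, and put $d=v-v^0\geq0$.

Suppose that the aggregates are among $\Min,\Max,\Avg$.
Let $\delta$ be the largest entry of $d$, and let $U$ be the set where it is attained.
Raising all founded variables by $\delta-1$ raises each right-hand side by at most $\delta-1$.
So $v^0+(\delta-1)1_F$ is a solution.
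Its pointwise minimum with $v$ is $v-1_U$, and thus $U$ is unfounded.

Suppose that the aggregates are among $\Sum,\Max$.
Replace each rule with $\Max$ by one rule for each argument; this preserves the solutions.
Let $U=\{x\mid d(x)>0\}$, so that $v^0\leq v-1_U\leq v$.
Consider a rule $x\geq s$.
\begin{enumerate}
\item If $x\notin U$, the rule holds at $v-1_U$ by monotonicity.
\item If $x\in U$ and $s$ contains a variable of $U$, then $s$ drops by at least one, and the rule still holds.
\item Otherwise, $s$ has the same value at $v-1_U$ as at $v^0$. This value is at most $v^0(x)\leq v(x)-1$.
\end{enumerate}
Again $U$ is unfounded.

For the equivalence of 2 and 3, note that rules for variables outside $U$ always hold at $v-1_U$.
So $U$ is unfounded iff every $x\in U$ satisfies, at $v$, both $x\geq1$ and $s[U]\leq x-1$ for each of its rules.
This is the negation of $\mathit{LF}(U)$.
Given an unfounded $U$, take a strongly connected component $U'$ of the subgraph induced by $U$ that has no edge to $U\setminus U'$.
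Then $s[U']=s[U]$ for all rules of variables in $U'$.
So the loop $U'$ is unfounded too.
\end{proof}

\begin{proof}{Lemma~\ref{lem:stages}}
If $v$ is a solution and $v_i\leq v$, then $v$ satisfies the heads of $R_{i+1}$.
So $v_{i+1}$ exists and $v_{i+1}\leq v$.
By induction, this holds at every stage.

Conversely, suppose that $v_1,\dots,v_N$ exist.
If $R_i\subseteq R_{i+1}$, then $v_i\leq v_{i+1}$, and so $R_{i+1}\subseteq R_{i+2}$.
Hence the sets $R_i$ increase, and they stay fixed once two consecutive ones agree.
As there are $N$ rules, $R_{N+1}=R_N$.
So $v_N$ is a solution, and it is the least one by the first paragraph.
\end{proof}

\begin{proof}{Theorem~\ref{thm:translate}}
For a solution $v$ of a set $R$ of heads, define $U_0=F$ and
\begin{equation}\label{eq:U}
U_{j+1}=\{x\in U_j\mid \text{at $v$, we have } x>0\text{ and }s[U_j]<x\text{ for all }(x\geq s)\in R\}.
\end{equation}
If $U\subseteq U_j$, then $s[U_j]\leq s[U]$.
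So, by induction, every unfounded set is contained in every $U_j$.
The sequence is constant from $j=|F|$ on, and its limit is empty or unfounded.
Hence $U_{|F|}=\emptyset$ iff no set is unfounded.
For tame $R$, Theorem~\ref{thm:loop} shows that this holds iff $v$ is the least solution.

Let the program have $N$ rules.
The formula contains the parameters and copies $v_0,\dots,v_N$ of the founded variables, all non-negative, with $v_0=0$.
For each $1\leq i\leq N$, it also has $0/1$ variables describing $R_i$ and sets $U_0,\dots,U_{|F|}$.
It states that
\begin{enumerate}
\item a rule belongs to $R_i$ iff its body holds at $v_{i-1}$;
\item $v_i$ satisfies the heads of $R_i$;
\item the sets $U_j$ obey~\eqref{eq:U} for $v_i$ and these heads, with $U_0=F$ and $U_{|F|}=\emptyset$.
\end{enumerate}
Finally, it states the integrity constraints for $v_N$.

The term $s[U_j]$ is obtained by subtracting the relevant $0/1$ variable from each founded variable.
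Comparisons of a variable with an aggregate of linear terms are Boolean combinations of linear inequalities.
So the formula is linear and has polynomial size.
All its variables are determined by the parameters.
Lemma~\ref{lem:stages} and Observation~\ref{obs:least} give the correspondence.
\end{proof}

\begin{lemma}\label{lem:fold}
For $N\geq1$, one can construct in time polynomial in $N$ a monotone network with $\Min$ and $\Max$ that computes $\lceil w/2\rceil$ for all integers $0\leq w\leq2^N$.
\end{lemma}

\begin{proof}{Lemma~\ref{lem:fold}}
Start with $(a,b)=(w+2^N,\,2^N)$.
For $j=N-2,\dots,0$, replace $(a,b)$ by
\[
(\min(a,b)+2^j,\ \max(a,b)-2^j).
\]
This preserves $a+b$, and turns a difference $D=|a-b|\leq2^{j+2}$ into $|D-2^{j+1}|\leq2^{j+1}$.
Both values stay positive, since $a+b\geq2^{N+1}$ and $D\leq2^N$.
At the end $D\leq2$, so
\[
\min\big(\max(a,b),\ \min(a,b)+1\big)=\lceil(a+b)/2\rceil=\lceil w/2\rceil+2^N .
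\]
Subtract the constant $2^N$.
\end{proof}

\begin{proof}{Theorem~\ref{thm:class}}
Item~3 is Corollary~\ref{cor:nexp}.
In item~1, membership follows from Theorem~\ref{thm:translate} and (S1).
Hardness holds because integrity constraints on parameters encode propositional satisfiability.

For item~2, replace rules with $\Max$ by one rule for each argument.
By Observation~\ref{obs:least}, checking that a given valuation is stable is in coNP.
So membership follows if every consistent program has a stable model of polynomial size.

\smallskip\emph{Small models for $\Sum$ and $\Min$.}
Let $v$ be the least solution for some parameters $p$.
Let $R$ consist of the heads of the rules whose bodies hold at $v$, with each $\Min$ replaced by an argument that attains it at $v$.
Then $v$ solves $R$, and every solution of $R$ below $v$ solves the original rules.
So $v$ is the least solution of $R$, and the sequence~\eqref{eq:U} reaches $\emptyset$.

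Let $x\in U_j\setminus U_{j+1}$.
Either $v(x)=0$, or some rule of $R$ satisfies $s[U_j]\geq x\geq s$ at $v$.
In the second case, since $s$ is a sum of arguments, it contains no variable of $U_j$, and $x=s$ holds at $v$.
Substitute these equations in order of increasing $j$.
This gives $v=\mu(p)$ for an integral affine map $\mu$, whose coefficients have size bounded by a fixed polynomial in the size of the program.

Let $\Lambda$ be the finite set of all maps within this bound.
A classical model $(p,v)$ of the program is then stable iff $v\leq\mu(p)$ for every $\mu\in\Lambda$ such that $\mu(p)$ is a solution.
Hence stability depends only on the signs, at $(p,v)$, of integral affine forms of polynomial size.
Fix these signs as in some stable model and apply (S1).

\smallskip\emph{Small models for $\Sum$ and $\Avg$.}
Take a stable model, with the stages $R_i$ and $v_i$ of Lemma~\ref{lem:stages}.
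The heads of $R_i$ and the conditions $v\geq0$ form a system of linear inequalities in $n=|F|$ variables.
Let $M$ bound the coefficients of these variables, and let $\Delta=(nM)^n$.
A solution is least iff it minimizes the sum of its entries.
By (S3), this holds iff no solution within distance $n\Delta$ has a smaller sum.
That in turn depends only on the slacks of the inequalities, truncated at $n^2M\Delta$.

Now regard $p,v_1,\dots,v_N$ as non-negative unknowns, and require the following to stay as they are:
\begin{enumerate}
\item the truncated slacks at every stage;
\item the truth value of each body atom at each $v_i$, including $v_0=0$;
\item the truth value at $v_N$ of each inequality in an integrity constraint.
\end{enumerate}
This is a feasible system of linear inequalities of polynomial size.
Each of its integer solutions has the same sets $R_i$, with least solutions $v_i$, and so gives a stable model.
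Apply (S1).

\smallskip\emph{Hardness for $\Sum$ and $\Avg$.}
Given a set of clauses $C(p,y_1,\dots,y_n)$, it is $\Sigma^p_2$-hard to decide whether some $p\in\{0,1\}^k$ makes $C$ unsatisfiable.
With a new variable $y_0$, let
\[
C'=\{\neg y_0\vee c\mid c\in C\}\cup\{y_0\vee\neg y_i\mid1\leq i\leq n\}.
\]
The all-zero assignment to $y_0,\dots,y_n$ satisfies $C'$.
It is the only one that does iff $C$ is unsatisfiable for $p$.

Let $q_0,\dots,q_n$ be the first $n+1$ primes, and let $Q$ be their product.
With founded variables $z,a_i,b_i$, put
\[
\rho(y_i)=z-q_ia_i,\qquad\rho(\neg y_i)=(q_i-1)z+1-q_ib_i,
\]
and let $\rho(p_j)=p_j$ and $\rho(\neg p_j)=1-p_j$.
Consider the inequalities
\[
z\geq1,\qquad0\leq\rho(y_i)\leq1,\qquad0\leq\rho(\neg y_i)\leq1,\qquad\sum_{l\in c}\rho(l)\geq1\quad(c\in C').
\]
Since $\rho(y_i)+\rho(\neg y_i)\equiv1\pmod{q_i}$, they force $\rho(\neg y_i)=1-\rho(y_i)$.
So a number $z\geq1$ extends to a solution iff its residues modulo $q_0,\dots,q_n$ lie in $\{0,1\}$ and satisfy $C'$.
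For the ``if'' direction, take $a_i=\lfloor z/q_i\rfloor$ and $b_i=z-a_i$.
By the Chinese remainder theorem, each assignment corresponds to exactly one $z\in[1,Q]$, and the all-zero assignment corresponds to $Q$.
Thus the least $z$ is $Q$ iff $C$ is unsatisfiable for $p$.

Each inequality has the form $\alpha x\geq\sum_y\gamma_yy+e$, with $x$ and the $y$ founded, and with polynomially bounded integers $\alpha\geq1$ and $\gamma_y\geq0$.
For the clauses, take $x=z$; this works because every clause of $C'$ contains a literal on $y_0$.
Add a multiple of $x$ to both sides so that $\alpha$ becomes a power of two.
The inequality is then expressed by one $\Sum$ gate followed by halvings.
The integrity constraints $\bot\leftarrow p_j>1$ and $\bot\leftarrow z<Q$ complete the reduction.

\smallskip\emph{Hardness for $\Sum$ and $\Min$.}
In the program just built, take the solution with $z=Q$ and exact gate values.
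For all $p\in\{0,1\}^k$, its values are at most $2^N$, for a polynomially bounded $N$ that is computable in polynomial time.
Replace each halving by the network of Lemma~\ref{lem:fold}.
On the old variables, the new rules admit the same tuples within the box $[0,2^N]^F$ as the old rules do.
This box is downward closed and contains a solution.
So the least solution on the old variables is unchanged.
\end{proof}

\begin{proof}{Theorem~\ref{thm:datalog}}
\emph{Upper bound.}
In any model of a reduct, each set $\{M\mid A(\bar a,M)\}$ is downward closed.
It is therefore described by its supremum in $\Z\cup\{\pm\infty\}$, which we code by a few natural numbers.
Other ground atoms are coded by $0/1$ variables.
For a fixed program, an interpretation thus has a code with polynomially many entries.

Instantiate the object variables of a rule.
Consider the statement that $H$ satisfies the reduct, with respect to $J$, of all its numeric instances.
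This is a Presburger formula in the codes of the atoms of the rule, and up to renaming it depends only on the rule.
Quantifier elimination turns it into a fixed quantifier-free formula with congruences.
Facts of the dataset give quantifier-free conditions directly.

A stable model exists iff there is a $J$ such that, for all downward closed $H\subseteq J$, the set $H$ satisfies the reduct exactly when $H=J$.
Congruences can be removed by naming quotients and remainders.
These are uniquely determined, so they can be quantified universally.
We obtain an $\exists^*\forall^*$ sentence.
It is computable from the program and the dataset, in polynomial time when the program is fixed.

\smallskip\emph{Lower bound.}
Consider the following fixed program, whose only limit predicate is $\val$:
\begin{align*}
\val(X,c)&\leftarrow\mathit{const}_c(X)\qquad\text{for }c\in\{-1,0,1\}\\
\val(X,M+N)&\leftarrow\Sum(X,Y,Z)\wedge\val(Y,M)\wedge\val(Z,N)\\
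\val(X,M)&\leftarrow\Min(X,Y,Z)\wedge\val(Y,M)\wedge\val(Z,M)\\
\val(X,M)&\leftarrow\mathit{half}(X,Y)\wedge\val(Y,2M-1)\\
\val(X,M)&\leftarrow\mathit{opp}(X,Y)\wedge\neg\val(Y,1-M)\\
\mathit{some}(X)&\leftarrow\val(X,M)\\
\bot&\leftarrow\mathit{opp}(X,Y)\wedge\neg\mathit{some}(X)\\
\bot&\leftarrow\mathit{test}(X)\wedge\neg\val(X,0)
\end{align*}
Call $\sup\{M\mid\val(a,M)\}$ the value of the object $a$.
The second, third and fourth rules bound the value of $X$ from below by a sum, a minimum and a half rounded up.

We describe the rules of Theorem~\ref{thm:forall} by a dataset without numbers.
For each parameter $p$, take objects $p,\bar p$ with facts $\mathit{opp}(p,\bar p)$, $\mathit{opp}(\bar p,p)$ and $\mathit{test}(p)$.
The stable models of this part give $p$ an arbitrary value in $\N$, and give $\bar p$ the opposite value.
Infinite values are excluded by the first integrity constraint.

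Parameter terms and arguments are built from these objects and the constants by $\Sum$ facts, using doubling.
Each founded variable $x$ gets the fact $\mathit{const}_0(x)$ and one fact for each of its rules.
A rule $x\geq y$ is written $\Min(x,y,y)$, and a rule with $\Max$ is split into two such rules.
Finally, mark an object computing $z_1-T$ with $\mathit{test}$.

By the splitting theorem (Lifschitz and Turner 1994), a stable model chooses the parameters and then contains the least solution of the rules.
So one exists iff $\exists p\,\forall y\,\psi$ is true.

Now take an isomorphism-closed class of structures in NEXP.
By NEXP-hardness of $\exists^*\forall^*$ Presburger arithmetic, there is a polynomial-time map from encodings of structures to datasets as above, which sends exactly the members of the class to consistent datasets.
Ordinary normal rules can guess a linear order on the universe.
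On ordered structures, stratified Datalog computes every polynomial-time query (see Dantsin et al.\ 2001).
It can therefore compute this dataset, with objects named by tuples of fixed length over the universe and two additional constants.
Place the above program, with tuples for $X,Y,Z$, on top of these rules.
Whichever order is guessed, a stable model results iff the structure belongs to the class.
\end{proof}

\end{document}
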